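# Detecting ringdown higher modes at an unknown peak time with a guaranteed false-alarm probability

Claude

*Autonomous unpublished manuscript*

## Abstract

The evidence for higher modes in a black hole ringdown depends on where the data are cut, and the peak time that sets the cut is uncertain. Time-domain searches therefore report one Bayes factor per start time. Existing ways of obtaining a single Bayes factor either trust a model of the pre-peak signal or discard the loudest part of the ringdown. We show that a weighted harmonic combination of the fixed-time Bayes factors is a proper Bayes factor, and that without higher modes it exceeds $x$ with probability at most $1/x$. Given a correct post-peak model and the distribution of peak time and sky position, this bound holds at any signal-to-noise ratio, for any number of start times, and whatever the data contain before the peak. We prove that no statistic with this guarantee does much better, construct the most powerful test, and derive the limit that timing uncertainty places on mode detectability. For a decaying mode, the leading penalty in signal-to-noise ratio is quadratic in the timing error, whereas it is linear for a single late segment. The construction also gives confidence regions for deviations from the Kerr spectrum. All results are analytical, and no event is reanalysed.

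## I. Introduction

The remnant of a binary black hole merger relaxes by emitting quasinormal modes (QNMs) whose frequencies are set by its mass and spin. Observing higher modes (HMs) alongside the dominant $(2,2)$ mode therefore tests the Kerr nature of the remnant. To keep this test independent of the plunge, time-domain analyses remove all data before a chosen start time [1,2]. Their outcome is sensitive to that choice.

Gennari, Carullo and Del Pozzo [3], hereafter GCD, searched GWTC-3 for HMs with the post-merger model `TEOBPM` [4], repeating the analysis across the peak-time uncertainty. Their largest Bayes factor for the $(3,3)$ mode within the peak-time support was $\mathcal B\simeq2.6$. They left two problems open. First, Bayes factors at different start times use different data, so their weighted average has no evident probabilistic meaning, and GCD quoted the maximum as an upper bound. Second, assigning a significance to the result required a costly injection campaign.

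Scans over start times remain standard in the GWTC-4.0 and GWTC-5.0 analyses [5,6]; see Ref. [7] for a review. There are two main alternatives. One models the pre-peak data, with wavelets [8] or binary waveforms [9,10], and its result is conditional on that model. Correia and Capano [9] found that some such model is needed to sample over the peak time. The other uses a single segment late enough to be safe. Dey *et al.* [11] marginalise over sky position in this way, losing data in every detector but the last to see the signal. False-alarm probabilities are estimated from simulations [12–14], and apply to the signals simulated.

In this work we solve both problems with one statistic. It uses a pre-peak model, but its false-alarm guarantee does not require that model to be right. We improve on the above methods by:

i) combining all start times into a Bayes factor whose reciprocal is a valid $p$-value for arbitrary pre-peak data, with no trials factor;

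ii) bounding the advantage of any competing statistic, and finding the most powerful test;

iii) replacing the fitting-factor criterion of GCD with a limit that includes timing uncertainty and is attained at leading order.

To our knowledge these results are new. They improve the statistical method behind the search of GCD, and we make no new detection claim.

Several of our tools are classical: the Markov bound for likelihood ratios [15], least favourable distributions [16] and backward induction [17]. Prior-weighted sums of likelihood ratios appear in change-point detection [18], and a change of measure related to ours appears in the theory of random times [19]. The idea of reweighting a ringdown scan is credited by GCD to R. Cotesta.

Section II sets out the hypotheses and explains why maxima and averages of a scan carry no such guarantee. Section III presents the statistic, and Sec. IV the detectability limit. Section V treats tests of general relativity (GR), and Sec. VI concludes. Proofs are in the Appendix.

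## II. Ringdown models

### A. Segments and hypotheses

Fix nested sets of time samples from the detector network,

$$S_1\supset S_2\supset\dots\supset S_K=\emptyset .$$

They share an end time and have increasing start times, which may differ between detectors. Let $\mathbf d_k$ be the data on $S_k$, and write $\mathbf d=\mathbf d_1$. The noise is Gaussian with positive-definite covariance $\mathbb C_k$ on $S_k$. We define

$$\langle\mathbf a|\mathbf b\rangle_k=\mathbf a^T\mathbb C_k^{-1}\mathbf b,\qquad \|\mathbf a\|_k^2=\langle\mathbf a|\mathbf a\rangle_k,$$

with vectors restricted to $S_k$. Densities on the empty segment equal 1.

The source parameters $\boldsymbol\theta$ include the peak time and sky position. Let $T$ be the smallest $k$ for which $S_k$ lies after the peak in every detector, and let $\pi_k=P(T=k)$. For a model that becomes valid some time after the peak, such as a QNM superposition, read "peak" as that time.

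Let $L_k(\boldsymbol\theta)$ be the normalised likelihood of $\mathbf d_k$ for the $(2,2)$ template. Its evidence is

$$Z_k(\mathbf d_k)=\int L_k(\boldsymbol\theta)\,dP(\boldsymbol\theta\,|\,T=k).\tag{1}$$

Define $Z_k^{lm}$ in the same way for the template with HMs, and set $\mathcal B_k=Z_k^{lm}/Z_k$. For fixed sky position and narrow time bins, the $\mathcal B_k$ are the Bayes factors scanned by GCD. We compare two hypotheses:

- $\mathcal H_{22}$: $T$ has distribution $\pi$ and, given $T=k$, the data $\mathbf d_k$ have density $Z_k$;
- $\mathcal H_{lm}$: the same, with $Z_k^{lm}$ in place of $Z_k$.

Neither restricts the samples outside $S_T$. These may contain a mismodelled plunge, a glitch, or HMs emitted before the peak. Thus $\mathcal H_{22}$ is a family of distributions, and the *false-alarm probability* of a test is its supremum over that family. A statistic $p$ is a *valid $p$-value* if the test $p\le\alpha$ has false-alarm probability at most $\alpha$ for every $\alpha$.

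All probabilities may be conditional on side information, such as inspiral data ending before $S_1$. In that case $\pi_k$ and $Z_k$ are the conditional quantities, including the noise correlation with those data.

### B. Start-time scans

Suppose that a complete null model, including the pre-peak signal, is trusted, and let $w_k=P(T=k\,|\,\mathbf d)$ be its posterior. Under that model,

$$E\Big[\sum_k w_k\mathcal B_k\Big]=E[\mathcal B_T]=\sum_k\pi_k\int Z_k^{lm}=1 .$$

By Markov's inequality, the weighted average then exceeds $x$ with probability at most $1/x$. Without such a model, maxima and fixed-weight averages have no comparable bound.

**Proposition 1.** Let the priors of the templates on $S_j$ have compact supports $\mathcal M_j$ and $\mathcal M_j^{lm}$. Suppose that some vector $\mathbf e$ supported on $S_j\setminus S_{j+1}$ satisfies

$$\max_{\mathbf h\in\mathcal M_j^{lm}}\langle\mathbf e|\mathbf h\rangle_j>\max_{\mathbf h\in\mathcal M_j}\langle\mathbf e|\mathbf h\rangle_j .\tag{2}$$

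Then, for every threshold $x$, the test $\max_k\mathcal B_k\ge x$ has false-alarm probability at least $P(T>j)$. So does the test $\sum_kw_k\mathcal B_k\ge x$, for fixed nonnegative weights with $w_j>0$.

The proof is in App. A. Condition (2) is mild for `TEOBPM`, because shifting the free HM phase by half a cycle reverses the sign of that mode. It holds whenever the HM has nonzero overlap with $\mathbf e$ at a maximiser of the right-hand side.

## III. The combined Bayes factor

### A. Definition and false-alarm probability

Let $Q(\mathbf d)$ be any strictly positive probability density on the widest segment, and let $Q_k(\mathbf d_k)$ be its marginal on $S_k$. We write $P_Q$ and $E_Q$ for probability and expectation under $Q$. Define

$$a_k=\frac{\pi_kZ_k(\mathbf d_k)}{Q_k(\mathbf d_k)},\qquad p=\sum_{k=1}^Ka_k,\qquad \mathcal B_*=\frac1p .\tag{3}$$

The natural choice of $Q$ is the evidence of the HM model, with its templates continued before the peak in any convenient way. Then $Q_k$ is that model's evidence on $S_k$, with peak time and sky position free. Equation (3) becomes

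$$\frac1{\mathcal B_*}=\sum_k\frac{v_k}{\mathcal B_k},\qquad v_k=\frac{\pi_kZ_k^{lm}}{Q_k}=P_Q(T=k\,|\,\mathbf d_k).\tag{4}$$

The fixed-time Bayes factors thus combine harmonically. Each weight is computed from its own segment, so the $v_k$ need not sum to one and must not be renormalised.

**Theorem 1.** For any choice of $Q$, the following hold.

(a) For every distribution in $\mathcal H_{22}$ and every $\alpha>0$,

$$P(p\le\alpha)\le E_Q[\min(p,\alpha)]\le\alpha .\tag{5}$$

(b) $\mathcal B_*=Q(\mathbf d)/R(\mathbf d)$ is a Bayes factor on the fixed data $\mathbf d$. Here

$$R(\mathbf d)=\sum_k\pi_kZ_k(\mathbf d_k)\,\frac{Q(\mathbf d)}{Q_k(\mathbf d_k)}\tag{6}$$

is the density of a member of $\mathcal H_{22}$.

Moreover, the bound $\alpha$ in Eq. (5) cannot in general be replaced by $c\alpha$ with $c<1$.

The proof is in App. B. Markov's inequality would give the bound $\alpha$ for the single distribution $R$. Applied term by term, it would give $K\alpha$ for the whole family. The theorem gives $\alpha$ for the whole family, because the segments are nested and all the $Q_k$ are marginals of one density.

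Pre-peak data enter only the terms with $k<T$, so at worst they drive those terms to zero. For example, GCD found $\mathcal B\simeq5.1$ for GW190521 at a time earlier than the peak-time support, and discounted it. In Eq. (4), such a value shrinks one term and leaves the later ones untouched.

Theorem 1 averages over the prior of the $(2,2)$ parameters, as an injection campaign drawn from that prior would. This dependence can be removed by maximising the null likelihood, as in universal inference [20]:

$$\hat p=\sum_k\pi_k\,\frac{\sup_{\boldsymbol\theta:\,T=k}L_k(\boldsymbol\theta)}{Q_k(\mathbf d_k)} .\tag{7}$$

For any true distribution of $\boldsymbol\theta$ given $T$, the statistic $\hat p$ is at least the $p$ built from that distribution. Hence $\hat p$ is valid for all of them at once. For the same reason, each $\pi_k$ may be replaced by an upper bound.

### B. Optimality

We measure the power of a test by its detection probability under $Q$.

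**Theorem 2.** (a) If $p'$ is any valid $p$-value, then for all $\alpha>0$ and $\kappa>1$,

$$P_Q\big(p'\le\alpha\ \text{ and }\ p\ge\kappa\alpha\big)\le\frac1\kappa .\tag{8}$$

(b) Fix $\lambda>0$, write $x_+=\max(x,0)$, and define

$$U_1=1-\lambda a_1,\qquad U_k=E_Q\big[(U_{k-1})_+\,\big|\,\mathbf d_k\big]-\lambda a_k .\tag{9}$$

The test that claims a detection when every $U_k$ is positive has false-alarm probability at most

$$\alpha_\lambda=\sum_kE_Q\Big[a_k\prod_{j\ge k}\mathbf 1\{U_j>0\}\Big].$$

No test with false-alarm probability at most $\alpha_\lambda$ has greater power.

The proof is in App. C. Part (b) gives the exact optimum, but it requires nested conditional expectations. Part (a) shows that the much simpler Eq. (3) loses little. For example, if any valid method has power $\beta$ at level $10^{-7}$, then $p$ has power at least $\beta-0.1$ at level $10^{-6}$.

### C. Characteristics of the statistic

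Advantages:

- *Cost.* Equation (3) needs two evidences per start time, as the scan of GCD does, although with more free parameters. The Gaussian normalisations cancel within each term. No injections are needed.
- *Sky position and grid.* Arrival-time differences and the position of the peak within a bin are marginalised in Eq. (1). A coarse grid does not affect validity.
- *Pre-peak systematics.* A poor continuation of the templates can reduce power, but cannot violate Eq. (5).
- *Noise model.* The proofs of Eq. (5) and Theorem 2 do not use Gaussianity. They require only that $Z_k$ be the correct post-peak density.

Limitations:

- *Timing distribution.* The segments, $\pi$ and $Q$ must be chosen without using $\mathbf d$. A prior or an inspiral-only posterior is admissible as $\pi$, but the usual full-signal posterior is not. If one has only a set $\Gamma(\mathbf d)$ that contains $T$ with null probability $1-\gamma$, the Berger–Boos construction [21] gives the valid $p$-value $\gamma+1/\min_{k\in\Gamma}\mathcal B_k$.
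- *Post-peak systematics.* A small $p$ rejects the $(2,2)$ model after the peak. Post-peak glitches, unmodelled precession, or leakage from conditioning filters can also cause this.
- *Catalogs.* If events are selected with null probability $s$, the conditional bound is $\alpha/s$. Independent events should be combined as $p$-values, since Eq. (5) does not extend to products of $\mathcal B_*$.

## IV. Higher modes detectability

Following Refs. [22,23], GCD estimate detectability from the fitting factor (FF) and the signal-to-noise ratio (SNR) through

$$\ln\mathcal B\simeq\tfrac12(1-\mathrm{FF}^2)\,\mathrm{SNR}^2,\tag{10}$$

which assumes a known peak time. We now remove that assumption.

Let $\mathbf h$ be the true signal on $S_1$, and let $\mathcal M_k$ be the set of $(2,2)$ templates with $T=k$. The residual SNR on segment $k$ is

$$\rho_k=\inf_{\mathbf g\in\mathcal M_k}\|\mathbf h-\mathbf g\|_k .$$

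If the template amplitude is free, then $\rho_k^2=(1-\mathrm{FF}_k^2)\,\mathrm{SNR}_k^2$, where $\mathrm{SNR}_k=\|\mathbf h\|_k$ and $\mathrm{FF}_k$ is the largest normalised overlap. Define

$$\Lambda=-\ln\sum_k\pi_k\,e^{-\rho_k^2/2}.\tag{11}$$

This reduces to Eq. (10) when $T$ is known. Let $\Phi$ be the standard normal distribution function, and $\bar\Phi=1-\Phi$.

**Theorem 3.** (a) Consider a test that raises a false alarm with probability at most $\alpha$ whenever $T\sim\pi$ and, given $T=k$, the data are Gaussian noise plus a fixed signal whose restriction to $S_k$ lies in $\mathcal M_k$. If the test detects $\mathbf h$ with probability $\beta\in(0,1)$, then

$$\alpha\ge\sum_k\pi_k\,\Phi\big(\Phi^{-1}(\beta)-\rho_k\big).\tag{12}$$

In particular, $\beta\ge1/2$ requires $\alpha\ge\bar\Phi(\sqrt{2\Lambda})$.

(b) Let $Q$ be the evidence of a signal model that gives prior probability $e^{-\Omega}>0$ to the ball $\|\mathbf h'-\mathbf h\|_1\le1$. For data $\mathbf d=\mathbf h+\mathbf n$,

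$$\ln\mathcal B_*\ge\ln\frac1{\hat p}\ge\Lambda-G\big(1+\sqrt{2\Lambda}\big)-\Omega-\frac12\tag{13}$$

whenever $G\le\sqrt{2\Lambda}$. Here $G\le\|\mathbf n\|_1$ is a maximum of normalised matched-filter outputs of the noise, defined in App. D.

Thus no test in this class has a median significance above $\sqrt{2\Lambda}$ standard deviations. The test based on $\hat p$ belongs to the class. It reaches the limit at leading order when $\Lambda\to\infty$ on fixed segments with $\Omega/\Lambda\to0$.

As an example, take a fine grid and a Gaussian timing distribution of width $\sigma$, centred on the true peak. Suppose that a segment starting a time $\Delta\ge0$ after the true peak has residual SNR

$$\rho(\Delta)=\rho_0e^{-\Delta/\tau},$$

and that $\rho(\Delta)\ge\rho_0$ for $\Delta<0$. This idealises one subdominant QNM with damping time $\tau$. Appendix E shows that

$$\Lambda_*-\ln\tfrac32\le\Lambda\le\Lambda_*+\ln\!\big[\sqrt{2\pi}\,(1+\sqrt{2\Lambda_*})\big],\tag{14}$$

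where

$$\Lambda_*=\frac{\tau^2}{8\sigma^2}\,y(y+2),\qquad ye^y=\frac{2\rho_0^2\sigma^2}{\tau^2}.\tag{15}$$

For $\rho_0\sigma\ll\tau$ we recover $\Lambda_*\simeq\rho_0^2/2$. At fixed $\sigma$ and large $\rho_0$, however, $\Lambda_*$ grows only as $\ln^2\rho_0$. Equation (10) therefore describes loud signals only if the timing improves with the SNR.

Now fix a target significance $n_\sigma=\sqrt{2\Lambda_*}$, and let $b=2n_\sigma\sigma/\tau$. Inverting Eq. (15) gives the required residual SNR:

$$\frac{\rho_0}{n_\sigma}=\sqrt{\frac{2e^y}{y+2}}=1+\frac{b^2}8+O(b^4),\qquad y=\sqrt{1+b^2}-1 .\tag{16}$$

Compare this with a threshold on the Bayes factor of one late segment starting at $\Delta$. As in Proposition 1, that test can be triggered whenever the peak is later than $\Delta$, so it needs $\Delta\ge n_\sigma\sigma$. It also needs $\rho(\Delta)\ge n_\sigma$. Therefore

$$\frac{\rho_0}{n_\sigma}\ge e^{b/2}=1+\frac b2+O(b^2).\tag{17}$$

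| $b$ | 0.5 | 1 | 1.5 | 2 | 3 |
|---|---|---|---|---|---|
| All segments, Eq. (16) | 1.03 | 1.12 | 1.26 | 1.46 | 2.04 |
| One late segment, Eq. (17) | 1.28 | 1.65 | 2.12 | 2.72 | 4.48 |

*Table I. Required SNR, at leading order, relative to the case of a known peak time.*

Take $n_\sigma=5$ and $\tau=12M_f$, where $M_f$ is the remnant mass. Timing errors of $1.8M_f$ and $3.6M_f$ then give $b=1.5$ and $b=3$, and combining segments lowers the required SNR by factors of 1.7 and 2.2. Like Eq. (10), this comparison omits Occam and noise terms, which are not small for present events. It is not a measured performance.

## V. Tests of general relativity

Theorem 1 holds for any post-peak null model. Let $\boldsymbol\delta=(\delta\omega_{lm},\delta\tau_{lm})$ denote fractional shifts of the Kerr spectrum, and let $Z_k(\mathbf d_k|\boldsymbol\delta)$ be the evidence at fixed $\boldsymbol\delta$. Equation (3) then gives a valid $p$-value $p(\boldsymbol\delta)$ for each $\boldsymbol\delta$. Applying Eq. (5) at the true value shows that the region

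$$\mathcal R_\alpha=\{\boldsymbol\delta:\ p(\boldsymbol\delta)>\alpha\}$$

contains it with probability at least $1-\alpha$, whatever the pre-peak data.

Let $Q$ be the evidence of the model with deviations, with a prior $\varpi(\boldsymbol\delta)$ independent of $T$. Let $\varpi_k(\boldsymbol\delta)$ be the posterior given $\mathbf d_k$ and $T=k$. Bayes' theorem gives

$$p(\boldsymbol\delta)=\sum_kv_k\,\frac{\varpi_k(\boldsymbol\delta)}{\varpi(\boldsymbol\delta)},\qquad v_k=P_Q(T=k\,|\,\mathbf d_k).\tag{18}$$

The $\varpi_k$ are the posteriors that GCD display separately for each start time, and Eq. (18) merges them into one confidence region. For a known start time it reduces to the mixture likelihood-ratio region of Robbins [15]. A mismodelled plunge or a pre-peak glitch cannot make it exclude GR with probability above $\alpha$.

## VI. Conclusions

We have shown how to combine ringdown analyses at different start times into one proper Bayes factor, whose reciprocal is a valid $p$-value for arbitrary pre-peak data. The statistic is close to optimal at every SNR in the sense of Theorem 2. It also attains, at leading order, the detectability limit set by timing uncertainty.

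Whether the $(3,3)$ candidates of GCD are significant under this test remains open. Their published Bayes factors do not decide it, because Eq. (3) also needs the evidences $Q_k$ and an admissible timing distribution. Both can be computed with time-domain codes that sample the peak time on a fixed segment [10].

## Appendix

### A. Failure of maxima and averages

Take any member of $\mathcal H_{22}$, and add $\lambda\mathbf e$ to the data whenever $T>j$. This leaves $\mathbf d_T$ unchanged, so the new distribution is also in $\mathcal H_{22}$. On the event $T>j$,

$$\mathcal B_j=\frac{\int e^{\lambda\langle\mathbf e|\mathbf h\rangle_j}\,w(\mathbf h)\,d\mu^{lm}(\mathbf h)}{\int e^{\lambda\langle\mathbf e|\mathbf h\rangle_j}\,w(\mathbf h)\,d\mu(\mathbf h)},\qquad w(\mathbf h)=e^{\langle\mathbf d|\mathbf h\rangle_j-\|\mathbf h\|_j^2/2},$$

where $\mu$ and $\mu^{lm}$ are the template priors and $\mathbf d$ denotes the unmodified data.

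For fixed $\mathbf d$, the weight $w$ is bounded above and away from zero on both supports. Every neighbourhood of a maximiser in Eq. (2) has positive prior mass. Hence $\lambda^{-1}\ln\mathcal B_j$ tends to the difference of the two sides of Eq. (2) as $\lambda\to\infty$, and $\mathcal B_j\to\infty$. Proposition 1 follows by dominated convergence. ∎

### B. The false-alarm bound

*Part (a).* Let $A_k=\sum_{j\ge k}a_j$, with $A_{K+1}=0$. Then

$$p=A_1\ge A_2\ge\dots\ge A_{K+1}.$$

Because the segments are nested, $A_k$ depends only on $\mathbf d_k$. For any distribution in $\mathcal H_{22}$,

$$
\begin{aligned}
P(p\le\alpha)&\le\sum_k\pi_k\,P(A_k\le\alpha\,|\,T=k)\\
&=\sum_k\int\pi_kZ_k(\mathbf d_k)\,\mathbf 1\{A_k\le\alpha\}\,d\mathbf d_k\\
&=E_Q\Big[\sum_ka_k\mathbf 1\{A_k\le\alpha\}\Big].
\end{aligned}
$$

The last step uses $\pi_kZ_k=a_kQ_k$ and the fact that each $Q_k$ is a marginal of $Q$.

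Let $k_*\le K+1$ be the smallest index with $A_{k_*}\le\alpha$. By monotonicity, the sum inside the expectation equals $\sum_{k\ge k_*}a_k=A_{k_*}$. This is at most $\alpha$ and at most $p$, which proves Eq. (5).

*Part (b).* The ratio $Q/Q_k$ is the conditional density, under $Q$, of the samples in $S_1\setminus S_k$ given $\mathbf d_k$. Draw $T$ from $\pi$, then $\mathbf d_T$ from $Z_T$, and then the remaining samples from this conditional density. The result is a member of $\mathcal H_{22}$ whose data have density $R$. Equations (3) and (6) give $R=pQ$.

*Sharpness.* Take $m$ samples $x_1,\dots,x_m$ with unit white noise. Let $S_k=\{k,\dots,m\}$ and $\pi_k=1/m$ for $k\le m$, and let $Q$ be the pure-noise density. Given $T=k$, let the null signal be $\epsilon$ at sample $k$ and zero afterwards. Then

$$a_j=m^{-1}e^{\epsilon x_j-\epsilon^2/2}.$$

Choose the pre-peak signal to be $-\epsilon^{-2}$ at every sample before $k$. As $\epsilon\to0^+$, we have $a_j\to0$ for $j<k$ and $a_j\to1/m$ for $j\ge k$. Thus $p\to(m-T+1)/m$, which is uniform on $\{1/m,\dots,1\}$. For $\alpha\le1$, it follows that $\liminf P(p\le\alpha)\ge\alpha-1/m$, and $m$ is arbitrary. ∎

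### C. Optimality

*Part (a).* Let $E$ be the event in Eq. (8). Since $R=pQ$ belongs to $\mathcal H_{22}$ and $p'$ is valid,

$$P_Q(E)=\int_E\frac Rp\le\frac{P_R(p'\le\alpha)}{\kappa\alpha}\le\frac1\kappa .$$

*Part (b).* Let $\phi_k^*=\prod_{j\ge k}\mathbf 1\{U_j>0\}$, which depends only on $\mathbf d_k$. The proposed test is $\phi_1^*$, and $\phi_1^*\le\phi_k^*$. Its false-alarm probability is therefore at most

$$\sum_k\pi_k\int Z_k\phi_k^*=\alpha_\lambda .$$

Now let $\phi(\mathbf d)\in[0,1]$ be any test with false-alarm probability at most $\alpha_\lambda$. Let $\phi_k(\mathbf d_k)$ be its essential supremum over the samples in $S_1\setminus S_k$. By Fubini's theorem, these functions are measurable and satisfy $\phi=\phi_1\le\phi_2\le\dots\le\phi_K$ almost everywhere.

Given $T=k$ and $\mathbf d_k$, draw the earlier samples from $Q/Q_k$ conditioned on $\phi>\phi_k-\epsilon$, an event of positive probability. This defines a member of $\mathcal H_{22}$. Letting $\epsilon\to0$ gives

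$$\sum_kE_Q[a_k\phi_k]\le\alpha_\lambda .\tag{C1}$$

We claim that

$$E_Q\Big[\phi-\lambda\sum_{j\le k}a_j\phi_j\,\Big|\,\mathbf d_k\Big]\le\phi_kU_k .\tag{C2}$$

For $k=1$ this is an identity. If it holds for $k-1$, the left-hand side for $k$ is at most

$$E_Q[\phi_{k-1}U_{k-1}\,|\,\mathbf d_k]-\lambda a_k\phi_k .$$

Since $\phi_{k-1}U_{k-1}\le\phi_k(U_{k-1})_+$, Eq. (9) completes the induction.

Equations (C1) and (C2), the latter at $k=K$, give

$$E_Q[\phi]\le\lambda\alpha_\lambda+E_Q[(U_K)_+].$$

For the sequence $\phi_k^*$, we have $\phi_{k-1}^*U_{k-1}=\phi_k^*(U_{k-1})_+$ and $\phi_K^*U_K=(U_K)_+$. Equations (C1) and (C2) are then equalities, so $\phi_1^*$ attains the bound. ∎

### D. Detectability bounds

*Part (a).* For $\mathbf g\in\mathcal M_k$, let $\mathbf u=\mathbf g-\mathbf h$ on $S_k$. Let $J$ be the matrix that restricts a vector from $S_1$ to $S_k$, so that $\mathbb C_k=J\mathbb C_1J^T$. Extend $\mathbf u$ to $S_1$ by

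$$\tilde{\mathbf u}=\mathbb C_1J^T\mathbb C_k^{-1}\mathbf u ,$$

with $\tilde{\mathbf u}=0$ for the empty segment. Then $J\tilde{\mathbf u}=\mathbf u$ and $\|\tilde{\mathbf u}\|_1=\|\mathbf u\|_k$. Thus $\mathbf h+\tilde{\mathbf u}$ is an admissible null signal for $T=k$, at distance $\|\mathbf u\|_k$ from $\mathbf h$.

By the Neyman–Pearson lemma [16], a test that fires on $\mathbf h$ with probability $\beta$ fires on $\mathbf h+\tilde{\mathbf u}$ with probability at least $\Phi(\Phi^{-1}(\beta)-\|\mathbf u\|_k)$. Choose one such signal for each $k$, average over $\pi$, and let $\|\mathbf u\|_k\to\rho_k$. This gives Eq. (12).

For $\beta\ge1/2$, Eq. (12) implies

$$\alpha\ge\sum_k\pi_kF\big(e^{-\rho_k^2/2}\big),\qquad F(x)=\bar\Phi\big(\sqrt{-2\ln x}\big).$$

The derivative $F'(x)=(-4\pi\ln x)^{-1/2}$ is increasing on $(0,1)$, so $F$ is convex. Jensen's inequality gives $\alpha\ge F(e^{-\Lambda})=\bar\Phi(\sqrt{2\Lambda})$.

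*Part (b).* The first inequality in Eq. (13) is $p\le\hat p$. For the second, note that restriction does not increase the norm, since

$$\|\mathbf x\|_k^2=\sup_{\mathbf v}\frac{(\mathbf v^T\mathbf x)^2}{\mathbf v^T\mathbb C_1\mathbf v},$$

with the supremum over nonzero $\mathbf v$ supported on $S_k$.

Let $\bar{\mathbf u}$ be the prior mean of $\mathbf h'-\mathbf h$ conditional on the unit ball, so that $\|\bar{\mathbf u}\|_k\le1$. Define

$$G=\max_k\ \sup_{\mathbf x}\frac{|\langle\mathbf n|\mathbf x\rangle_k|}{\|\mathbf x\|_k},$$

where $\mathbf x$ runs over the elements of $(\mathcal M_k-\mathbf h)\cup\{\bar{\mathbf u}\}$ that are nonzero on $S_k$. The Cauchy–Schwarz inequality gives $G\le\|\mathbf n\|_1$.

Let $N_k$ be the noise density on $S_k$ evaluated at $\mathbf n$. Restricting the prior to the ball and applying Jensen's inequality gives

$$\frac{Q_k}{N_k}\ge\exp\Big(-\Omega+\langle\mathbf n|\bar{\mathbf u}\rangle_k-\tfrac12\Big)\ge e^{-\Omega-G-1/2}.$$

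A null template lies at some distance $r\ge\rho_k$ from $\mathbf h$. For $0<\epsilon\le1$, the inequality $Gr\le\epsilon r^2/2+G^2/(2\epsilon)$ gives

$$\frac{L_k}{N_k}\le e^{Gr-r^2/2}\le e^{G^2/(2\epsilon)-(1-\epsilon)\rho_k^2/2}.$$

By concavity of $x^{1-\epsilon}$, we also have $\sum_k\pi_ke^{-(1-\epsilon)\rho_k^2/2}\le e^{-(1-\epsilon)\Lambda}$. Substituting in Eq. (7),

$$\ln\frac1{\hat p}\ge(1-\epsilon)\Lambda-\frac{G^2}{2\epsilon}-G-\Omega-\frac12 .$$

The choice $\epsilon=G/\sqrt{2\Lambda}$, or $\epsilon\to0$ if $G=0$, gives Eq. (13). ∎

### E. Gaussian timing uncertainty

In the fine-grid limit, Eq. (11) reads

$$e^{-\Lambda}=\int\frac{d\Delta}{\sqrt{2\pi}\,\sigma}\,e^{-\Delta^2/(2\sigma^2)-\rho(\Delta)^2/2}.$$

Consider the convex function

$$f(\Delta)=\frac{\rho_0^2}2e^{-2\Delta/\tau}+\frac{\Delta^2}{2\sigma^2},$$

and write its minimiser as $\Delta_*=y\tau/2$. The condition $f'(\Delta_*)=0$ is $ye^y=2\rho_0^2\sigma^2/\tau^2$. Substitution gives $f(\Delta_*)=\Lambda_*$ as in Eq. (15).

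Since $f''\ge\sigma^{-2}$, we have $f(\Delta)\ge\Lambda_*+(\Delta-\Delta_*)^2/(2\sigma^2)$. The range $\Delta\ge0$ therefore contributes at most $e^{-\Lambda_*}$ to the integral. The range $\Delta<0$ contributes at most $\tfrac12e^{-f(0)}\le\tfrac12e^{-\Lambda_*}$. This proves the left inequality in Eq. (14).

The range $\Delta\ge\Delta_*$ contributes at least $e^{-\rho(\Delta_*)^2/2}\,\bar\Phi(z)$, where $z=\Delta_*/\sigma\le\sqrt{2\Lambda_*}$. Birnbaum's inequality [24] states that, for $z\ge0$,

$$\bar\Phi(z)\ge\frac{e^{-z^2/2}}{\sqrt{2\pi}}\,\frac2{z+\sqrt{z^2+4}} .$$

The last factor is at least $1/(1+z)$, which proves the right inequality. ∎
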